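\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\adr}{adr}

\begin{document}

\title{Growth and Cogrowth of Finitely Presented Quotients of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every computable number in $(0,1]$ is the spectral radius of the simple random walk on a finitely presented group with solvable word problem. Every computable number in $(1/2,1]$ is the cogrowth of a finite presentation, and hence the relative Hausdorff dimension of the radial limit set of the normal closure of a finite set. Every sufficiently large computable number is the exponential growth rate of a finitely presented group. For groups with solvable word problem whose return probabilities are exponential up to polynomial factors, no further spectral radii occur. Our groups contain a counter machine which measures its own contribution to the cogrowth and corrects it.
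\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Let $N$ be a normal subgroup of the free group $F_d$ on $d\ge2$ generators. The size of $N$ can be measured by its cogrowth, by the spectral radius of the simple random walk on $F_d/N$, or by the Hausdorff dimension of its radial limit set. Theorems of Kesten \cite{Kes}, Grigorchuk \cite{Gri} and Cohen \cite{Coh}, extended to conformal fractals by Jaerisch \cite{Jae}, confine these quantities to an interval and describe its endpoints. In this paper we ask which values occur for the subgroups that can be written down, namely the normal closures of finite sets. We call such subgroups \emph{finitely related}. There are only countably many of them. We show that they nevertheless realise every admissible number which can be computed.

Let $c_n(N)$ be the number of words of length $n$ in the generators and their inverses, reduced or not, which represent an element of $N$. Let $a_n(N)$ be the number of reduced ones. We set
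\[
\lambda(N):=\lim_{n\to\infty}c_{2n}(N)^{1/2n},\qquad \alpha(N):=\limsup_{n\to\infty}a_n(N)^{1/n}.
\]
Then $\rho(N):=\lambda(N)/2d$ is the \emph{spectral radius} of the simple random walk on $F_d/N$, and $\eta(N):=\log\alpha(N)/\log(2d-1)$ is the \emph{cogrowth}. By \cite{Kes} we have $2\sqrt{2d-1}\le\lambda(N)\le2d$. If $N$ is non-trivial, then by \cite{Gri,Coh} we have $1/2<\eta(N)\le1$ and
\begin{equation}\label{eq:cogrowth}
\lambda(N)=\alpha(N)+\frac{2d-1}{\alpha(N)}.
\end{equation}
We say that $N$ has \emph{polynomial defect} if there is $a>0$ such that $c_{2n}(N)\ge n^{-a}\lambda(N)^{2n}$ for all large $n$. This holds, for instance, if $F_d/N$ is hyperbolic or has the rapid decay property.

A real number is \emph{computable} if an algorithm approximates it to any prescribed accuracy. It is \emph{left-computable} if it is the limit of a non-decreasing, uniformly computable sequence $(x_s)$ of reals. We call it \emph{rapidly left-computable} if this sequence can be chosen such that
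\[
\sum_s(x_{s+1}-x_s)^{1/10}<\infty
\]
(cf.\ \cite{Tad}). Computable numbers are rapidly left-computable, and so is $\sum_{n\in A}2^{-n}$ for every computably enumerable set $A\subset\N$.

\begin{thm}\label{thm:main}
There exists $C>0$ such that the following holds for all $d\ge2$ and all
\[
x\in\bigl[\,2\sqrt{2d-1}+C,\ 2d-C\,\bigr].
\]
\begin{enumerate}
\item If $x$ is rapidly left-computable, then there is a finitely related normal subgroup $N$ of $F_d$ with $\lambda(N)=x$. Moreover, $N$ has polynomial defect, the word problem of $F_d/N$ is Turing equivalent to $x$, and the generators and their inverses represent $2d$ distinct non-trivial elements of $F_d/N$.
\item The number $x$ is computable if and only if $x=\lambda(N)$ for a finitely related $N$ with polynomial defect such that $F_d/N$ has solvable word problem.
\item If $x=\lambda(N)$ for a finitely related $N$, then $x$ is left-computable.
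\end{enumerate}
\end{thm}

Letting $d$ vary, we obtain the full ranges of the spectral radius and the cogrowth.

\begin{cor}\label{cor:main}
Let $x$ be computable, or merely rapidly left-computable.
\begin{enumerate}
\item If $x\in(0,1]$, then $x$ is the spectral radius of the simple random walk on a Cayley graph of a finitely presented group.
\item If $x\in(1/2,1]$, then for all large $d$ there is a non-trivial finitely related $N$ in $F_d$ with $\eta(N)=x$.
\item If $x$ exceeds an absolute constant, then $x=\alpha(N)$ for some $d$ and some finitely related $N$ in $F_d$.
\end{enumerate}
In each case the word problem of the group is Turing equivalent to $x$. In particular, it is solvable if $x$ is computable.
\end{cor}

Thus every algebraic number in $(0,1]$ is the spectral radius of a finitely presented group with solvable word problem, and so are $1/\pi$ and $\log2$. The same construction applies to the growth of the quotient.

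\begin{thm}\label{thm:growth}
Every sufficiently large computable number is the exponential growth rate of a finitely presented group with solvable word problem, with respect to a finite generating set.
\end{thm}

\begin{rem}
Our results stop short of describing all values taken by finitely related subgroups. We do not know whether every left-computable number occurs, as Theorem \ref{thm:main} (3) would permit. The constant $C$ is very large, so for fixed $d$ we say nothing about the two ends of Kesten's interval.
\end{rem}

\subsection{Related results}

Problems on the values of growth rates and spectral radii are surveyed by Grigorchuk and de la Harpe \cite{GH}. For subgroups of $F_d$ which need not be normal, the set of growth rates is an interval by work of Coulon, Louvaris, Wise and Yehuda \cite{CLWY}. Kassabov and Pak \cite{KP} constructed finitely generated groups with continuum many spectral radii, and thereby the first transcendental ones. They note that the values which had been determined exactly are all algebraic, and that Sarnak's question whether the spectral radius of a surface group is transcendental remains open. The closest result to ours is due to Bodart \cite{Bod}, who found a finitely presented group with transcendental spectral radius. He derives transcendence from an unsolvable word problem, so his method does not prescribe the value.

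Our theorems are modelled on two results from other areas. Hochman and Meyerovitch \cite{HM} characterised the entropies of multidimensional shifts of finite type in terms of computability. Grabowski \cite{Gra} and Pichot, Schick and \.Zuk \cite{PSZ} realised computable numbers as $L^2$-Betti numbers arising from finitely presented groups. The latter results use that von Neumann dimensions do not change when a group is embedded in a finitely presented one. The spectral radius has no such property, because the random walk uses all generators, including those of the embedding machinery.

\subsubsection{Application to radial limit sets}

Let $\Phi$ be a conformal graph directed Markov system associated to $F_d$, in the sense of \cite{Jae}. Its coding map $\pi_\Phi$ sends infinite reduced words to points of a Euclidean space. Let $\Lambda_{\mathrm r}(N)$ be the set of infinite reduced words which have infinitely many prefixes in one coset of $N$. By \cite[Theorem 1.1]{Jae}, for non-trivial $N$ the Hausdorff dimension of $\pi_\Phi(\Lambda_{\mathrm r}(N))$ equals the exponent of convergence $\delta_N$ of the Poincar\'e series of $N$. If all maps of $\Phi$ are similarities of the same ratio $1/q$, then $\delta_N=\log\alpha(N)/\log q$. In this case $\delta/2<\delta_N\le\delta$, where $\delta:=\delta_{F_d}$.

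\begin{cor}\label{cor:dim}
Let $x$ be rapidly left-computable.
\begin{enumerate}
\item Let $x\in(1/2,1]$. For all large $d$ there is a finitely related $N$ such that $\dim_H\pi_\Phi(\Lambda_{\mathrm r}(N))=x\delta$ for every $\Phi$ consisting of similarities of equal ratio.
\item Let $x\in(0,1)$. There are $q\in\N$, a system $\Phi$ of similarities of $\R$ of ratio $1/q$ and a finitely related $N$ such that $\dim_H\pi_\Phi(\Lambda_{\mathrm r}(N))=x$.
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion is Corollary \ref{cor:main} (2). For the second, let $q$ be large. By Corollary \ref{cor:main} (3) and its proof, $q^x=\alpha(N)$ for a finitely related $N$ in $F_d$ with $d=\lceil q^x\rceil$. Since $2d\le q$, each of $2d$ disjoint unit intervals contains $2d-1$ disjoint intervals of length $1/q$. These define $\Phi$.
\end{proof}

\subsection{Plan of the paper}

We construct a finitely presented group in which a long commutator becomes trivial whenever a machine accepts the corresponding input. Each acceptance raises $\lambda$ slightly. The machine also creates relations of its own, which we cannot remove. Instead we bound their effect by a counting argument (Lemma \ref{lem:influence}), and we use Kleene's recursion theorem to let the machine compute this effect and compensate for it.

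Several ingredients are known. These are the formula for random walks on free products \cite{Voi,Woe}, the simulation of machines in Brin--Thompson groups, as in Belk and Bleak \cite{BB}, and the role of double cosets in presentations of groups of wreath product type, as in Cornulier \cite{Cor}.

In Section \ref{sec:free} we express $\lambda$ for a free product as a Lipschitz function of a rapidly convergent series. In Section \ref{sec:machine} we set up the machines, and in Section \ref{sec:groups} we build the groups. The main results are proved in Section \ref{sec:proof}.

\section{Adjacency Operators and Free Products}\label{sec:free}

A \emph{marked group} is a group $G$ with a finite list of generators, where repetitions and the identity are allowed. Each generator gives two \emph{letters}, itself and its formal inverse. Direct and free products are marked by joining the lists. We write $c_n(G)$ and $\lambda(G)$ for $c_n(N)$ and $\lambda(N)$, where $G=F_d/N$.

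Let $A_G$ be the sum of all letters in the regular representation of $G$, and let $\nu_G$ be its spectral measure with respect to the point mass at the identity. Then $c_n(G)=\int y^n\,d\nu_G(y)$ and
\begin{equation}\label{eq:sup}
\lambda(G)=\max\operatorname{supp}\nu_G=\sup_n c_{2n}(G)^{1/2n}.
\end{equation}
We call $G$ \emph{edge regular} if there is $a>0$ such that $\nu_G([\lambda(G)-\varepsilon,\lambda(G)])\ge\varepsilon^a$ for all small $\varepsilon>0$. Taking $\varepsilon=1/n$, we see that this implies polynomial defect. By Kesten's formula for $\nu_{F_i}$ (\cite{Kes}), the free group $F_i$, $i\ge1$, is edge regular with $\lambda(F_i)=2\sqrt{2i-1}$.

\begin{lem}\label{lem:operations}
The following operations preserve edge regularity.
\begin{enumerate}
\item Repeating each generator $\mu$ times, which multiplies $\lambda$ by $\mu$.
\item Forming a direct product, for which $\lambda(G\times H)=\lambda(G)+\lambda(H)$.
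\item Passing from a group $G$ with $d$ generators to the image $G'$ of $F_d$ in $G\times(\Z/3\Z)^d$, for which $\lambda(G')=\lambda(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the operator is multiplied by $\mu$, and in (2) we have $\nu_{G\times H}=\nu_G*\nu_H$. In (3) the kernel $Z$ of $G'\to G$ is finite. Projecting to the $Z$-invariant functions gives $\nu_{G'}\ge\nu_G/|Z|$. On the other hand, $c_n(G')\le c_n(G)$.
\end{proof}

Let $D\ge10$ be even. Set
\[
j:=8D^2,\qquad J:=\Bigl[\frac1{8D},\frac1{2D}\Bigr],\qquad \Theta(t):=\frac{4jt}{1+\sqrt{1+4t^2}}.
\]
For a power series $U(z)=\sum_nc_nz^n$ with $c_0=1$ and $0\le c_n\le D^n$ we define
\[
\LL(U):=\min_{z\in J}\bigl(1/z+\Theta(zU(z))\bigr).
\]

\begin{prop}\label{prop:free}
We have the following.
\begin{enumerate}
\item $0<\LL(U)\le18D$. If $\Delta:=\tilde U-U$ has non-negative coefficients, then
\[
\Delta\bigl(1/(8D)\bigr)\le\LL(\tilde U)-\LL(U)\le8D\,\Delta\bigl(1/(2D)\bigr).
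\]
\item If $Q$ is a marked group with $D$ letters and $U(z)=\sum_nc_n(Q)z^n$, then $Q*F_j$ is edge regular and $\lambda(Q*F_j)=\LL(U)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $t(z):=zU(z)$ and $h(z):=1/z+\Theta(t(z))$. For $0<z\le1/(2D)$ we have $t\le2z\le1/D$, $1\le t'\le4$ and $t''\ge0$. With $s=\sqrt{1+4t^2}$ we have $\Theta'(t)=4j/(s(1+s))$. Hence
\[
j\le\Theta'(t)\le2j\quad\text{and}\quad|\Theta''(t)|\le12jt\quad\text{for }0\le t\le1/D.
\]
Since $D\le jz\le4D$ on $J$, assertion (1) follows.

To prove (2), note that $h''(z)\ge2z^{-3}-3072D^2z>0$ on $(0,1/(2D)]$. Further, $h'(z)\le-z^{-2}+8j<0$ for $z<1/(8D)$, and $h'(1/(2D))\ge-4D^2+j>0$. So $h$ has a unique critical point $z_*$ in $(0,1/(2D)]$, this point lies in $J$, and $h(z_*)=\LL(U)$.

For a marked group $H$ let $\mathcal G_H(y):=\sum_nc_n(H)y^{-n-1}$, and write the inverse of $\mathcal G_H$ near infinity as $1/t+\mathcal R_H(t)$. The function $\mathcal R_H$ is additive under free products (\cite{Voi}, \cite[Theorem 9.19]{Woe}). From $\mathcal G_\Z(y)=(y^2-4)^{-1/2}$ we get $\mathcal R_{F_j}=\Theta$. Since $\mathcal G_Q(1/z)=t(z)$, the function $\mathcal G:=\mathcal G_{Q*F_j}$ satisfies $\mathcal G(h(z))=t(z)$ for small $z>0$.

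Now $h$ maps $(0,z_*)$ diffeomorphically onto $(h(z_*),\infty)$, so $t\circ h^{-1}$ continues $\mathcal G$ analytically to this half-line. Since $h''(z_*)>0$, its derivative at $h(z_*)+\varepsilon$ is comparable to $-\varepsilon^{-1/2}$ as $\varepsilon\to0$. By Pringsheim's theorem, $\lambda:=\lambda(Q*F_j)$ is the largest real singularity of $\mathcal G$. Thus $\lambda=h(z_*)$.

Finally, let $\phi(r):=\nu_{Q*F_j}([\lambda-r,\lambda])$. We have shown that $\int(\varepsilon+r)^{-2}d\phi(r)\asymp\varepsilon^{-1/2}$. This gives $\phi(r)=O(r^{3/2})$, so the part of the integral over $r>k\varepsilon$ is $O((k\varepsilon)^{-1/2})$. For a large fixed $k$ we conclude that $\varepsilon^{-2}\phi(k\varepsilon)$ is at least a constant times $\varepsilon^{-1/2}$. This proves edge regularity.
\end{proof}

\section{Counter Machines in Brin--Thompson Groups}\label{sec:machine}

\subsection{Preliminaries}

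Let $r\in\N$. A \emph{box} in $(\{0,1\}^\N)^r$ is a product of cylinder sets. It is given by an $r$-tuple of prefixes, and any two boxes are identified by replacing the prefixes. The Brin--Thompson group $rV$ consists of the homeomorphisms which act by such replacements on the members of a finite partition into boxes (\cite{Bri}). It is finitely presented by Hennig and Matucci \cite{HeM}. Its elements are finite tables which can be composed effectively, so its word problem is solvable.

Let $X$ be the set of $r$-tuples of eventually zero sequences, and let $o\in X$ be the tuple of zero sequences.

\begin{lem}\label{lem:stab}
Every prefix replacement between proper boxes extends to an element of $rV$. The group $rV$ acts transitively on $X$, and the stabiliser of $o$ is finitely generated.
\end{lem}

\begin{proof}
A non-empty finite union of boxes can be cut into exactly $k$ boxes for all large $k$. Hence any two such sets are identified by a piecewise prefix replacement. This gives the first two assertions. It also shows that the elements which are the identity on the box $Y$ with prefixes $(0,\dots,0)$ form a copy of $rV$.

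Let $h_i\in rV$ act on $Y$ by prepending $0$ to the $i$-th coordinate, and put $h:=h_1\cdots h_r$. An element $g$ fixing $o$ acts near $o$ by changing the numbers of leading zeros. After multiplying $g$ by powers of the $h_i$, we may assume that $g$ is the identity on $h^k(Y)$ for some $k$. Then $h^{-k}gh^k$ is the identity on $Y$. So the stabiliser is generated by the $h_i$ and a copy of $rV$.
\end{proof}

An eventually zero sequence can be written uniquely as $1^{i_1}0\,1^{i_2}0\cdots$ with integers $i_k\ge0$, almost all zero. We regard it as a \emph{stack} with entries $i_1,i_2,\dots$ and top entry $i_1$. Thus a point of $X$ is a configuration of $r$ stacks. The top entry of the first stack is the \emph{state}, the second stack is the \emph{input}, and the top entries of the other stacks are the \emph{counters}.

Fix $m\ge2$. For $1\le k\le m$ choose $p_k\in rV$ which pushes the entry $k$ onto the input of every configuration with state $0$. For a non-empty word $u=u_1\cdots u_\ell$ in $\{1,\dots,m\}$ we set
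\[
p_u:=p_{u_1}\cdots p_{u_\ell},\qquad n(u):=\sum_{i=1}^\ell u_im^{\ell-i}.
\]
The map $u\mapsto n(u)$ is injective.

\subsection{Addresses}

Let $(W_e)_{e\in\N}$ be the standard numbering of the computably enumerable subsets of $\N$ (\cite{Rog}). We need a machine for $W_e$ in which the fate of every configuration, including the meaningless ones, depends on at most one question of the form ``$n\in W_e$?''.

\begin{prop}\label{prop:machine}
There is an absolute constant $r$ with the following property. Given $m$ and $e$, one can effectively find involutions $\sigma_1,\dots,\sigma_k\in rV$ and a total computable function $\adr_e:X\to\N\cup\{\top,\bot\}$ such that, with $H_e:=\langle\sigma_1,\dots,\sigma_k\rangle$, the following holds.
\begin{enumerate}
\item A point $\xi\in X$ lies in $H_eo$ if and only if $\adr_e(\xi)\in W_e\cup\{\top\}$.
\item The function $\adr_e$ is constant on each $H_e$-orbit other than $H_eo$.
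\item If $\sigma$ is a product of fewer than $n(u)$ of the $\sigma_i$, then $\adr_e(\sigma p_uo)=n(u)$. In particular, $\adr_e(p_uo)=n(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a deterministic machine whose instructions increment a counter, decrement it or test it for zero, and test or pop the top entry of the input. By inserting dummy states we arrange that every step changes the state. The machine is then a finite set of \emph{rules}, each a prefix replacement between two disjoint boxes, and the rules have pairwise disjoint domains. Let $\sigma_i$ interchange the two boxes of the $i$-th rule and fix all other points. The $H_e$-orbits in $X$ are the connected components of the graph whose edges are the steps of the machine.

The machine has counters $n$ and $T$ and some auxiliary counters. It runs the following program.
\begin{itemize}
\item \emph{Start.} In state $0$, go to \emph{Read} if the top input entry lies in $\{1,\dots,m\}$. Otherwise stop.
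\item \emph{Read.} While the top input entry is some $i\in\{1,\dots,m\}$, pop it and replace $n$ by $mn+i$. Then go to the checkpoint if the top input entry is $0$, and stop otherwise.
\item \emph{Search.} From a distinguished state, the \emph{checkpoint}, set the auxiliary counters to zero and test, without changing $n$ and $T$, whether $n$ is enumerated into $W_e$ within $T$ steps. If so, go to \emph{Clean}. If not, increment $T$ and return to the checkpoint.
\item \emph{Clean.} Set all counters to zero. Then go to state $0$ if the top input entry is $0$, and stop otherwise.
\end{itemize}
The test is a primitive recursive predicate of $(e,n,T)$, so it is computed by a fixed loop program (\cite{MR}). The constants $e$ and $m$ are produced by repeated increments. Hence the number of counters does not depend on $e$ or $m$. We give each loop a private counter, which is decremented in every pass and is not changed by the body of the loop. By induction on the nesting depth, such a program terminates when started at any instruction with any counter values. Since the input has only finitely many non-zero entries, it follows that from \emph{every} $\xi\in X$ the machine stops or reaches the checkpoint.

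Call a configuration \emph{clean} if all its entries vanish, except possibly the state and the counters. To define $\adr_e(\xi)$, run the machine from $\xi$ until it stops or is at the checkpoint, which may be the case at once. If it stops at $o$, the value is $\top$. If it is at a clean checkpoint configuration, the value is the counter $n$. In all other cases the value is $\bot$.

No rule applies at $o$, so $H_eo$ is the set of configurations from which the machine reaches $o$. \emph{Search} and \emph{Clean} change only the state and the counters, and the machine stops after \emph{Clean}. So a checkpoint configuration leads to $o$ if and only if it is clean and $n\in W_e$. This proves (1). Along a step $\xi\to\xi'$ the value of $\adr_e$ changes only if $\xi$ is a clean checkpoint configuration whose test succeeds. It then changes from a number to $\top$, and $\xi\in H_eo$. This proves (2).

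Started at $p_uo$, the machine reaches a clean checkpoint configuration with $n=n(u)$, and it needs at least $n(u)$ steps to do so. By determinism, a shortest path from $p_uo$ in the undirected graph consists of forward steps followed by backward steps. If its length is less than $n(u)$, then the forward steps keep the value $n(u)$. Backward steps never change a numerical value. This proves (3).
\end{proof}

\section{The Groups and their Provisional Word Problems}\label{sec:groups}

\subsection{The groups}

Let $K:=rV\times F_2$, where $F_2=\langle\mathsf s,\mathsf t\rangle$, and let $K$ act on $X$ through the first factor. The stabiliser $S$ of $o$ in $K$ is finitely generated by Lemma \ref{lem:stab}. Put
\[
R_e:=\bigl\langle(\sigma_i,\mathsf s^i\mathsf t\mathsf s^{-i}):1\le i\le k\bigr\rangle\le K.
\]
Then $R_e$ has the same orbits on $X$ as $H_e$. The elements $\mathsf s^i\mathsf t\mathsf s^{-i}$ generate a free group freely. So an element of $R_e$ is determined by its second coordinate, and membership in $R_e$ is decidable, uniformly in $e$. We define the finitely presented group
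\[
Q_e:=\bigl\langle K,a,b\ \big|\ [a,R_e]=[b,S]=[a,b]=1\bigr\rangle.
\]

Fix a finite generating set of $rV$ and add $\mathsf s,\mathsf t$ to it. This gives $k_1$ generators of $K$, where $k_1$ is an absolute constant. We mark $Q_e$ by these together with $p_1,\dots,p_m,a,b$. From now on we assume that $m\ge\max\{2^{100},k_1+2\}$. The number of letters is then
\[
D:=2(k_1+m+2)\le4m.
\]
Note that $D$ does not depend on $e$.

Let $\Gamma$ be the bipartite graph with vertex set $K/R_e\sqcup K/S$ and edges $\{gR_e,gS\}$, $g\in K$. Let $A(\Gamma)$ be the right-angled Artin group of $\Gamma$. Comparing presentations, we see that
\[
Q_e\cong A(\Gamma)\rtimes K,
\]
where the vertices $gR_e$ and $gS$ correspond to $gag^{-1}$ and $gbg^{-1}$. The vertices $gR_e$ and $g'S$ are adjacent if and only if $g^{-1}g'o\in H_eo$.

\subsection{Provisional word problems}

For a word $w=w_1\cdots w_n$ in the $D$ letters, let $\pi(w)\in K$ be obtained by deleting $a^{\pm1}$ and $b^{\pm1}$, and put $g_i:=\pi(w_1\cdots w_i)$. The \emph{vertex} of a position $i$ is $g_iR_e$ if $w_i=a^{\pm1}$, and it is $g_iS$ if $w_i=b^{\pm1}$. Reading these vertices in order, with their exponents, gives the \emph{vertex word} of $w$. The word $w$ is trivial in $Q_e$ if and only if $\pi(w)=\id$ and the vertex word is trivial in $A(\Gamma)$.

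\begin{defn}
A \emph{pairing} of $w$ is a partition of the positions of $a^{\pm1}$ and $b^{\pm1}$ into pairs such that
\begin{itemize}
\item the two positions of a pair carry mutually inverse letters and have the same vertex, and
\item whenever two pairs cross, that is, alternate in $w$, one is an $a$-pair and the other is a $b$-pair.
\end{itemize}
The two \emph{labels} of a crossing of an $a$-pair $\{i,i'\}$ with a $b$-pair $\{q,q'\}$ are
\[
\adr_e(g_i^{-1}g_qo)\quad\text{and}\quad\adr_e(g_{i'}^{-1}g_qo).
\]
For $B\subset\N$, the crossing is \emph{$B$-allowed} if its labels differ or both lie in $B\cup\{\top\}$. We denote by $\T_e(B)$ the set of words $w$ with $\pi(w)=\id$ which have a pairing all of whose crossings are $B$-allowed.
\end{defn}

The labels do not depend on the choice between $q$ and $q'$, since $g_qo=g_{q'}o$. The set $\T_e(B)$ increases with $B$. Whether $w\in\T_e(B)$ can be decided from $e$, $w$ and finitely many membership questions about $B$, and these questions can be computed from $e$ and $w$. In general $\T_e(B)$ is not the word problem of a group.

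\begin{lem}\label{lem:wp}
The set $\T_e(W_e)$ consists of the words which are trivial in $Q_e$.
\end{lem}

\begin{proof}
A word in the vertices is trivial in $A(\Gamma)$ if and only if it can be reduced to the empty word by cancellations and by swapping neighbouring letters whose vertices are adjacent (\cite{Ser}). If such a reduction exists, pair the letters which cancel. Two crossing pairs must have had letters swapped, so their vertices are adjacent. Conversely, suppose that a pairing has adjacent vertices at all crossings. A pair at minimal distance then commutes with all letters between its members, so it can be cancelled, and we proceed by induction.

It remains to show that a crossing has adjacent vertices if and only if it is $W_e$-allowed. The points $g_i^{-1}g_qo$ and $g_{i'}^{-1}g_qo$ lie in the same $H_e$-orbit, and adjacency means that this orbit is $H_eo$. If the labels differ, then this is the case by Proposition \ref{prop:machine} (2). If they agree, we apply Proposition \ref{prop:machine} (1).
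\end{proof}

For $u\in\{1,\dots,m\}^\ell$ consider the word
\[
w_u:=a\,p_ubp_u^{-1}\,a^{-1}\,p_ub^{-1}p_u^{-1}
\]
of length $4\ell+4$. It has exactly one pairing, with one crossing, and both labels equal $n(u)$. Hence
\begin{equation}\label{eq:test}
w_u\in\T_e(B)\iff n(u)\in B.
\end{equation}

To bound all other effects of adding a number $n$ to $B$, we introduce its \emph{weight}
\[
M_e(n):=\sum_{v:\ \adr_e(\pi(v)o)=n}(|v|+1)(2D)^{-|v|},
\]
where $v$ runs through words in the $D$ letters. The weights are uniformly computable, and
\begin{equation}\label{eq:total}
\sum_nM_e(n)\le\sum_{i\ge0}(i+1)2^{-i}=4.
\end{equation}

The fourth power in the next lemma is the key point. It matches the four occurrences of $p_u^{\pm1}$ in $w_u$, and the bound uses no information on how the machine works.

\begin{lem}\label{lem:influence}
For all $B\subset\N$ and $n\in\N$ we have
\[
\sum_{w\in\T_e(B\cup\{n\})\setminus\T_e(B)}(2D)^{-|w|}\le8\,(2D)^{-4}M_e(n)^4.
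\]
\end{lem}

\begin{proof}
Each word $w$ in the sum has a pairing with a crossing whose labels both equal $n$. Write
\[
w=v'\,y_1v_1\,y_2v_2\,y_1^{-1}v_3\,y_2^{-1}\,v'',\qquad v_4:=v''v',
\]
where $y_1^{\pm1}$ and $y_2^{\pm1}$ are the letters of the two crossing pairs. There are eight possibilities for $(y_1,y_2)$.

Suppose that $y_1=a^{\pm1}$, and let the four letters have positions $i<q<i'<q'$. Using $\pi(w)=\id$ for the last equality, we have
\[
\pi(v_1)=g_i^{-1}g_q,\quad\pi(v_2^{-1})=g_{i'}^{-1}g_q,\quad\pi(v_3)=g_{i'}^{-1}g_{q'},\quad\pi(v_4^{-1})=g_i^{-1}g_{q'}.
\]
So each of $v_1,v_2^{-1},v_3,v_4^{-1}$ occurs in the sum defining $M_e(n)$. If $y_1=b^{\pm1}$, the same holds for $v_1^{-1},v_2,v_3^{-1},v_4$. The word $w$ has length $4+\sum_i|v_i|$. It is determined by $(y_1,y_2)$, the four words $v_i$ and one of the $|v_4|+1$ ways to split $v_4$. The bound follows.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

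\subsection{Reaching a prescribed value}

\begin{defn}
A \emph{gauge} is a family $(V_e)_{e\in\N}$ of increasing real functions on the subsets of $\N$ with the following properties.
\begin{enumerate}
\item $V_e(B)$ is computable, uniformly in $e$ and in the finite set $B$. For arbitrary $B$ it is the supremum of the values on the finite subsets of $B$.
\item If $u$ has length $\ell\ge30$ and $n=n(u)\notin B$, then
\[
(8D)^{-4\ell-4}\le V_e(B\cup\{n\})-V_e(B)\le M_e(n)^4.
\]
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:steer}
Let $(V_e)$ be a gauge. Suppose that we are given $e$ and a non-decreasing, uniformly computable sequence $(\beta_s)$ with limit $\beta$ such that
\[
V_e(\varnothing)\le\beta_0\le\beta\le V_e(\varnothing)+m^{-102}\quad\text{and}\quad\sum_s(\beta_{s+1}-\beta_s)^{1/10}\le1.
\]
Then we can enumerate, uniformly in these data, a set $B$ with $V_e(B)=\beta$. Moreover, $B$ is computable from $\beta$.
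\end{prop}

\begin{proof}
Put $\varepsilon_\ell:=m^{1-4\ell}$. By \eqref{eq:total}, at least $0.6\,m^\ell$ of the numbers $n(u)$ with $|u|=\ell$ have weight less than $10m^{-\ell}$. So we can compute a set $L_\ell$ of $\lceil m^\ell/2\rceil$ such numbers. Recall that $8D\le32m\le m^{1.05}$. Hence, for $\ell\ge30$, adding a new element of $L_\ell$ to any set raises $V_e$ by at least $m^{-4.2\ell-4.2}$ and by at most $\varepsilon_\ell$. In particular,
\begin{equation}\label{eq:supply}
\text{all elements of }L_\ell\text{ together raise }V_e\text{ by more than }m^{-3.2\ell-5}.
\end{equation}

We start with $B=\varnothing$ and proceed in stages $s=30,31,\dots$. At stage $s$ we call $\beta_s-V_e(B)$ the \emph{gap}, where $B$ is the current finite set. For $\ell=30,\dots,s$ in turn we run the following loop. Approximate the gap with error less than $\varepsilon_\ell$. If the approximation exceeds $2\varepsilon_\ell$, add an unused element of $L_\ell$ to $B$ and repeat. Otherwise leave the loop.

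An element of $L_\ell$ is added only when the gap exceeds $\varepsilon_\ell$, so the gap never becomes negative. When the loop for $\ell$ is left, the gap is at most $3\varepsilon_\ell$. Hence $V_e(B)=\beta$ for the final set $B$, provided that no $L_\ell$ is ever exhausted.

The set $L_{30}$ raises $V_e$ by at most $m^{-102}$ in total, so it is not exhausted by \eqref{eq:supply}. Let $\ell>30$. During a single stage, $L_\ell$ raises $V_e$ by at most $3\varepsilon_{\ell-1}$. If $s\ge\ell+2$, then the gap at the end of stage $s-1$ is at most $3\varepsilon_{\ell+1}\le\varepsilon_\ell/2$. So $L_\ell$ is used at stage $s$ only if $\beta_s-\beta_{s-1}>\varepsilon_\ell/2$. This happens for at most $(2/\varepsilon_\ell)^{1/10}\le m^{0.4\ell}$ values of $s$. Altogether, $L_\ell$ raises $V_e$ by at most
\[
3\varepsilon_{\ell-1}\bigl(2+m^{0.4\ell}\bigr)\le m^{6-3.6\ell}\le m^{-3.2\ell-5}.
\]
By \eqref{eq:supply} it is not exhausted.

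Finally, $B$ is contained in the computable set $\bigcup_{\ell\ge30}L_\ell$. Given $n\in L_\ell$ and an oracle for $\beta$, run the enumeration until $V_e$ is within less than $m^{-4.2\ell-4.2}$ of $\beta$. If $n$ has not appeared by then, it never will.
\end{proof}

\subsection{Cogrowth}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $m:=\max\{2^{100},k_1+2\}$, and let $j$ and $\LL$ be as in Section \ref{sec:free}. Define
\[
V_e(B):=\LL\Bigl(\sum_{w\in\T_e(B)}z^{|w|}\Bigr).
\]
The series has constant term $1$ and $n$-th coefficient at most $D^n$, so it converges uniformly on $J$ at a known rate. This gives property (1) of a gauge. Monotonicity and property (2) follow from Proposition \ref{prop:free} (1), together with \eqref{eq:test} for the lower bound and Lemma \ref{lem:influence} for the upper bound. By Lemma \ref{lem:wp} and Proposition \ref{prop:free} (2),
\begin{equation}\label{eq:true}
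V_e(W_e)=\lambda(Q_e*F_j).
\end{equation}
We define the absolute constants
\[
\mu:=4m^{102},\qquad k_0:=\mu(D/2+j),\qquad C:=2k_0+18\mu D+2.
\]

We first prove (1). Let $(x_s)$ be a sequence which witnesses that $x$ is rapidly left-computable. After discarding finitely many terms, we have $\sum_s(x_{s+1}-x_s)^{1/10}\le1$, and hence $x-x_0\le1$. Put $c:=d-k_0\ge1$. For $1\le i\le c$ let $E_i$ be the group $F_i$, marked by a basis and $c-i$ copies of the identity. It is edge regular, and
\[
y_i:=\lambda(E_i)=2\sqrt{2i-1}+2(c-i).
\]
We have $0<y_i-y_{i+1}<2$. The assumption on $x$ gives $x_0-y_1\le0$ and $x_0-y_c>18\mu D$. Since $0<V_e(\varnothing)\le18D$, for every $e$ there is $i$ with
\[
\mu V_e(\varnothing)<x_0-y_i<\mu V_e(\varnothing)+3.
\]
These inequalities are strict, so a search finds such an $i=i(e)$ effectively. The sequence $\beta_s:=(x_s-y_{i(e)})/\mu$ satisfies the hypotheses of Proposition \ref{prop:steer}. We thus enumerate, uniformly in $e$, a set $B_e$ with
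\[
\mu V_e(B_e)+y_{i(e)}=x.
\]
By Kleene's recursion theorem (\cite[Section 11.2]{Rog}) there is $e$ with $W_e=B_e$. Fix this $e$.

Repeat each generator of $Q_e*F_j$ exactly $\mu$ times, and let $G$ be the direct product of the resulting marked group with $E_{i(e)}$. Then $G$ is finitely presented and has $k_0+c=d$ generators. By \eqref{eq:true}, Proposition \ref{prop:free} and Lemma \ref{lem:operations}, it is edge regular with $\lambda(G)=x$. The same holds for the group $G'=F_d/N$ of Lemma \ref{lem:operations} (3). This group has finite index in $G\times(\Z/3\Z)^d$, so $N$ is finitely related. Its $2d$ letters represent distinct non-trivial elements.

The word problem of $G'$ reduces to that of $Q_e$. By Lemma \ref{lem:wp} it is therefore computable from $W_e$, and by Proposition \ref{prop:steer} from $x$. Conversely, for any $N$ with polynomial defect, \eqref{eq:sup} gives
\[
c_{2n}(N)^{1/2n}\le\lambda(N)\le\bigl(n^ac_{2n}(N)\bigr)^{1/2n}
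\]
for large $n$. So $\lambda(N)$ is computable from the word problem of $F_d/N$. This proves (1) and (2).

For (3), note that the words representing elements of a finitely related $N$ can be enumerated. Hence $\lambda(N)$ is left-computable by \eqref{eq:sup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $x=1$ in (1) and (2) we take the free abelian quotient. For $x<1$, assertion (1) follows by applying Theorem \ref{thm:main} to $2dx$ with $d$ large.

Being rapidly left-computable is preserved by increasing, computable, locally Lipschitz maps. So if $\alpha$ is rapidly left-computable and $3\sqrt{2d-1}+C\le\alpha\le d$, then Theorem \ref{thm:main} applies to $\alpha+(2d-1)/\alpha$. The resulting $N$ is non-trivial, and $\alpha(N)=\alpha$ by \eqref{eq:cogrowth}. For (2) we take $\alpha=(2d-1)^x$ with $d$ large. For (3) we take $\alpha=x$ and $d=\lceil x\rceil$. All these changes of variable preserve the Turing degree.
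\end{proof}

\subsection{Growth}

For a marked group $G$ let $f_G(z):=\sum_{g\in G}z^{|g|}$ be its growth series. The exponential growth rate is the reciprocal of its radius of convergence.

\begin{lem}\label{lem:abelian}
Let $\log v\ge720$, $z=1/v$ and $\sqrt v\le T\le2v$. Then there is a marked abelian group $P$ with $|\log f_P(z)-\log T|\le2z^{60}$.
\end{lem}

\begin{proof}
We have $f_\Z(z)=(1+z)/(1-z)$ and $f_{\Z/2n\Z}(z)=(1-z^n)f_\Z(z)$. Let $k$ be minimal with $k\log f_\Z(z)\ge\log T$. Then $k\ge(v\log v)/6\ge120v$, and the excess is less than $3z$. Expand the excess greedily in the numbers $-\log(1-z^n)\in[z^n,2z^n]$, $1\le n\le60$. The digits $k_n$ are at most $2v$, and the remainder is at most $2z^{60}$. Take $P:=\Z^{k-\sum k_n}\times\prod_n(\Z/2n\Z)^{k_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $v$ be large and computable, and put $z:=1/v$. Choose $m$ such that $\sqrt v/8\le D\le\sqrt v/4$. On the words of length at most $k$, consider the equivalence relation generated by the pairs $(w,w')$ with $ww'^{-1}\in\T_e(B)$. Let $b_{e,k}(B)$ be the number of its classes, and set
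\[
V_e(B):=-\sum_{k\ge0}b_{e,k}(B)z^k.
\]
By Lemma \ref{lem:wp}, $b_{e,k}(W_e)$ is the size of the ball of radius $k$ in $Q_e$. Hence $f_{Q_e}(z)=-(1-z)V_e(W_e)$.

We show that $(V_e)$ is a gauge. Monotonicity and property (1) hold because $b_{e,k}\le D^{k+1}$. When $n$ is added to $B$, each new pair $(w,w')$ removes at most one class. A word $y\in\T_e(B\cup\{n\})\setminus\T_e(B)$ gives at most $|y|+1$ new pairs, and only for $k\ge|y|/2$. Since $\sqrt z\le1/(4D)$, the increase of $V_e$ is at most
\[
2\sum_y(|y|+1)(4D)^{-|y|}\le2\sum_y(2D)^{-|y|}\le M_e(n)^4,
\]
by Lemma \ref{lem:influence}.

For the lower bound let $|u|=\ell\ge30$, $n=n(u)\notin B$ and $k=2\ell+2$. For a word $w$, let $\kappa(w)$ be the element of the free group on the two vertices $R_e$ and $p_uS$ obtained by deleting all other vertices from the vertex word of $w$. We claim that $\kappa(w)=\kappa(w')$ if $|w|,|w'|\le k$ and $ww'^{-1}\in\T_e(B)$.

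Consider a crossing in $ww'^{-1}$ between pairs at these two vertices. Its labels have the form $\adr_e(g^{-1}p_uo)$, where $g\in R_e$ has length at most $4\ell+4$. Counting the letters $\mathsf t^{\pm1}$ in the second coordinate shows that $g$ acts as a product of at most $4\ell+4<n(u)$ of the $\sigma_i$. By Proposition \ref{prop:machine} (3) both labels equal $n$, so the crossing is not $B$-allowed. Thus a pairing which witnesses $ww'^{-1}\in\T_e(B)$ has no crossings among these two vertices, and $\kappa(ww'^{-1})$ is trivial. Since $\pi(w)=\pi(w')$, we have $\kappa(ww'^{-1})=\kappa(w)\kappa(w')^{-1}$. The claim follows.

The words $a\,p_ubp_u^{-1}$ and $p_ubp_u^{-1}a$ have different values of $\kappa$, so they lie in different classes for $B$. By \eqref{eq:test} they lie in the same class for $B\cup\{n\}$. Hence $V_e$ increases by at least $z^{2\ell+2}\ge(8D)^{-4\ell-4}$, and $(V_e)$ is a gauge.

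Now put $\omega:=m^{-102}$, so that $v^{-51}\le\omega\le z$. Equivalent words have the same image in $K$, so $3\le b_{e,k}(\varnothing)\le\sum_{i\le k}D^i$ for $k\ge1$. Therefore
\[
\varphi_e:=-(1-z)V_e(\varnothing)\in\bigl[1+2z,\ (1-Dz)^{-1}\bigr].
\]
Define $T$ by $T/(T-1)=\varphi_e-\omega/2$. Then $\sqrt v\le T\le2v$. By Lemma \ref{lem:abelian} there is a marked abelian group $P$, of the form given in its proof, such that $\psi:=f_P(z)/(f_P(z)-1)$ satisfies $\omega/4<\varphi_e-\psi<3\omega/4$. A search finds such a group $P=P_e$ effectively. The computable number $\beta:=-\psi/(1-z)$ lies between $V_e(\varnothing)$ and $V_e(\varnothing)+\omega$. So Proposition \ref{prop:steer} enumerates, uniformly in $e$, a computable set $B_e$ with $V_e(B_e)=\beta$.

By the recursion theorem there is $e$ with $W_e=B_e$. For this $e$ we have $f_{Q_e}(z)=\psi$, that is,
\[
\bigl(f_{Q_e}(z)-1\bigr)\bigl(f_{P_e}(z)-1\bigr)=1.
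\]
The normal form in a free product gives
\[
f_{Q_e*P_e}=\frac{f_{Q_e}f_{P_e}}{1-(f_{Q_e}-1)(f_{P_e}-1)},
\]
so this series has radius of convergence $z$. Hence the finitely presented group $Q_e*P_e$ has exponential growth rate $v$. Its word problem is solvable by Lemma \ref{lem:wp}, since $W_e$ is computable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} J. Belk and C. Bleak, \emph{Some undecidability results for asynchronous transducers and the Brin--Thompson group $2V$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3157--3172.

\bibitem{Bod} C. Bodart, \emph{A finitely presented group with transcendental spectral radius}, preprint, 2024.

\bibitem{Bri} M. G. Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata \textbf{108} (2004), 163--192.

\bibitem{Coh} J. M. Cohen, \emph{Cogrowth and amenability of discrete groups}, J. Funct. Anal. \textbf{48} (1982), 301--309.

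\bibitem{Cor} Y. de Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata \textbf{122} (2006), 89--108.

\bibitem{CLWY} R. Coulon, M. Louvaris, D. T. Wise and G. Yehuda, \emph{On the growth spectrum of hyperbolic groups}, arXiv:2607.02147.

\bibitem{Gra} \L. Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. \textbf{198} (2014), 27--69.

\bibitem{Gri} R. I. Grigorchuk, \emph{Symmetrical random walks on discrete groups}, Multicomponent random systems, Dekker, New York, 1980, 285--325.

\bibitem{GH} R. Grigorchuk and P. de la Harpe, \emph{On problems related to growth, entropy, and spectrum in group theory}, J. Dynam. Control Systems \textbf{3} (1997), 51--89.

\bibitem{HeM} J. Hennig and F. Matucci, \emph{Presentations for the higher-dimensional Thompson groups $nV$}, Pacific J. Math. \textbf{257} (2012), 53--74.

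\bibitem{HM} M. Hochman and T. Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. \textbf{171} (2010), 2011--2038.

\bibitem{Jae} J. Jaerisch, \emph{Conformal fractals for normal subgroups of free groups}, Conform. Geom. Dyn. \textbf{18} (2014), 31--55.

\bibitem{KP} M. Kassabov and I. Pak, \emph{Monotone parameters on Cayley graphs of finitely generated groups}, arXiv:2404.10870.

\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{MR} A. R. Meyer and D. M. Ritchie, \emph{The complexity of loop programs}, Proc. 22nd ACM National Conference, 1967, 465--469.

\bibitem{PSZ} M. Pichot, T. Schick and A. \.Zuk, \emph{Closed manifolds with transcendental $L^2$-Betti numbers}, J. Lond. Math. Soc. \textbf{92} (2015), 371--392.

\bibitem{Rog} H. Rogers, \emph{Theory of recursive functions and effective computability}, McGraw-Hill, New York, 1967.

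\bibitem{Ser} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989), 34--60.

\bibitem{Tad} K. Tadaki, \emph{Partial randomness and dimension of recursively enumerable reals}, Mathematical Foundations of Computer Science 2009, Lecture Notes in Comput. Sci. 5734, Springer, 2009.

\bibitem{Voi} D. Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. \textbf{66} (1986), 323--346.

\bibitem{Woe} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
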